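# Persistent heat currents and ballistic transport in long-ranged anharmonic oscillator models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Fermi-Pasta-Ulam-Tsingou ring whose quartic coupling decays with distance as $r^{-\delta}$. Simulations disagree on whether its heat transport at $\delta=2$ is ballistic. We prove that at $\delta=2$ a fixed fraction of the heat-current autocorrelation survives time averaging in the thermodynamic limit, at every temperature and every strength of the nonlinearity. The proof rests on an exact positivity formula for the overlap of the current with a first integral found by Doi and Yoshimura. Without pinning, the surviving part grows with the size $N$ with the sharp order $(\log N)^{3/2}$. With harmonic pinning it stays of order one, and we also prove ballistic transport in real space. A temperature modulation loses a fixed fraction of its amplitude in a time proportional to its wavelength, and a ring weakly coupled to distributed Langevin baths has a linear-response conductivity of order $N$.

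## I. Introduction

In many one-dimensional lattices the thermal conductivity grows with the size as $\kappa\sim N^\alpha$ [1]. The ballistic value $\alpha=1$ is usually associated with integrability. Generic anharmonic chains are expected to have $0<\alpha<1$ if they conserve momentum, and $\alpha=0$ if they are pinned.

The long-ranged Fermi-Pasta-Ulam-Tsingou (LR-FPUT) chain appears to be an exception. Bagchi [2] and Iubini et al. [3] observed $\kappa\sim N$ at $\delta=2$, although the dynamics is numerically chaotic. Wang, Dmitriev and Xiong [4] measured $\alpha\approx0.71$ on a ring instead. Bagchi then gave further numerical evidence for ballistic behavior and attributed it to mobile discrete breathers [5]. In that study the behavior survived harmonic pinning, but neither a finite-size effect nor a late crossover to diffusion could be excluded. A 2026 review describes the question as controversial and favors superdiffusion [6].

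In a separate line of work, Doi and Yoshimura [7] constructed a ring with couplings $\propto\sin^{-2}(\pi r/N)$ that has a continuous symmetry and an additional first integral. Its staggered relatives have no umklapp scattering and conduct ballistically in simulations [8–10], as Peierls' picture suggests [11]. Ono, Doi and Nakatani recently remarked that the first integral may be related to this transport [10]. The symmetry and the first integral are therefore known, but to our knowledge no bound on transport has been derived from them.

Mazur's inequality [12] gives such a bound if the current has a large enough overlap with the first integral. Here the overlap is a quartic average in a non-Gaussian, long-ranged Gibbs measure, and even its sign is not evident. In addition, the symmetry is broken by the shortest-distance couplings used in simulations, and the variance of the first integral is not extensive without pinning. This article deals with all three difficulties.

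Section II defines the models and collects the inequalities we use. Section III computes the overlap. Section IV bounds the current correlations from both sides. For the pinned model, Sec. V treats the relaxation of a temperature modulation and Sec. VI the steady state. Section VII summarizes the results and their limits. A static estimate is proved in the Appendix.

## II. Models and Methods

Consider a ring with a large even number $N$ of sites. Separations run over $-N/2<r\le N/2$, $r\ne0$. The Hamiltonian is $\frac12|p|^2+V$, where

$$
V=\sum_n\Big[\frac u2x_n^2+\frac k2(x_{n+1}-x_n)^2\Big]+V_w,\qquad
V_w=\frac g8\sum_{n,r}w_r(x_{n+r}-x_n)^4, \tag{1}
$$

with $g>0$ and $k,u\ge0$. We assign to site $n$ the energy $e_n$, made of its kinetic and on-site terms and half of each of its bonds. For any weights $\chi_n$,

$$
\frac d{dt}\sum_n\chi_ne_n=-\frac12\sum_{n,r}p_n(\chi_{n+r}-\chi_n)F_{n,r}, \tag{2}
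$$

where $F_{n,r}=gw_r(x_{n+r}-x_n)^3+k\mathbf 1_{|r|=1}(x_{n+r}-x_n)$. Replacing $\chi_{n+r}-\chi_n$ by the length of the bond gives the total heat current

$$
J=p\cdot Y[v],\qquad Y_n[v]=-\frac k2(x_{n+1}-x_{n-1})-\frac g2\sum_rv_r(x_{n+r}-x_n)^3. \tag{3}
$$

We treat both usual ways of closing the chain.

**Ring S (shortest distance):**
$$w_r=|r|^{-\delta},\qquad v_r=rw_r\ \ (|r|<N/2),\qquad v_{N/2}=0.$$

**Ring P (sum over periodic images, $\delta=2$):**
$$w_r=b_r:=\sum_{j\in\mathbb Z}\frac1{(r+jN)^2}=\frac{(\pi/N)^2}{\sin^2(\pi r/N)},\qquad v_r=a_r:=\frac\pi N\cot\frac{\pi r}N.$$

Ring S contains the LR-FPUT, the purely quartic ($k=0$) and the harmonically pinned models of Ref. [5]. Ring P is the lattice of Ref. [7].

Brackets denote the canonical average at temperature $T>0$, and $\|f\|=\langle f^2\rangle^{1/2}$. For $u=0$ we impose $\sum x_n=\sum p_n=0$, so that $J$ has no convective part. We put $\xi_n=x_n-N^{-1}\sum_mx_m$ and $\sigma=\|\xi_0\|$. Products and powers of vectors are taken componentwise, and $*$ is convolution on the ring.

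Positive constants $c,C$ may change from line to line, and $\asymp$ denotes bounds from both sides. The constants depend only on $T,k,u,g$, locally uniformly in $g$. The results therefore hold with or without the Kac factor $\widetilde N$ of Ref. [5], which is bounded above and below near $\delta=2$.

With $C_N(t)=\langle J(t)J(0)\rangle/N$, define

$$
D_N(t)=\frac1{Nt^2}\Big\|\int_0^tJ(s)\,ds\Big\|^2=\frac2t\int_0^t\Big(1-\frac st\Big)C_N(s)\,ds\le C_N(0).
$$

The running Green-Kubo conductivity is $\kappa_N(t)=tD_N(t)/2T^2$. A positive lower limit of $D_N(t)$, as $N\to\infty$ and then $t\to\infty$, means a nonzero Drude weight.

We use four tools. The second and third rely on the convexity of $V$.

**(T1) Integration by parts.** For a vector field $X(x)$, $\langle f\,X\cdot\nabla V\rangle=T\langle\operatorname{div}(fX)\rangle$. Taking $X=x$ gives $\langle V_w\rangle\le NT/4$. If $\operatorname{div}X=0$, then $\|X\cdot\nabla V\|^2=T\langle(X\cdot\nabla)^2V\rangle$.

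**(T2) Brascamp-Lieb inequality [13].** $\operatorname{Var}f\le T\langle\nabla f\cdot(V'')^{-1}\nabla f\rangle$. For $u>0$ this gives $\operatorname{Var}f\le(T/u)\langle|\nabla f|^2\rangle$, and in particular $\sigma\le C$.

**(T3) Equivalence of moments [14].** Under a log-concave probability measure, a polynomial of degree $d$ satisfies $\langle|f|^s\rangle^{1/s}\le C_{d,s}\langle|f|\rangle$ for $s\geq1$, with a constant independent of the dimension. Hence $\langle|\xi_0|^s\rangle\asymp\sigma^s$, and $\|fh\|\le C\|f\|\|h\|$ for polynomials of bounded degree.

**(T4) Mazur's inequality with an error term** (compare Refs. [12,15]). For observables $B$ and $Q$,

$$
\Big\|\int_0^tB(s)\,ds\Big\|\,\|Q\|\ge t\langle BQ\rangle-\frac{t^2}2\|B\|\,\|\dot Q\|.
$$

This follows from $\langle B(s)Q(0)\rangle=\langle BQ\rangle-\langle B(s)[Q(s)-Q(0)]\rangle$ and the Cauchy-Schwarz inequality.

## III. Quasimomentum and heat current

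We measure wave numbers from the zone boundary and introduce a real envelope $\psi$ on the circle of length $N$:

$$
\xi_n=(-1)^n\psi(n),\qquad\psi(s)=\sum_\theta\hat\psi(\theta)e^{i\theta s},\qquad\theta=\frac{2\pi j}N,\quad|j|<\frac N2.
$$

Then $|\xi|^2=\int\psi^2$. A bar denotes the average over $s$, and $P_m$ is the projection on $|j|\le m$.

Put $\lambda_w(\omega)=\sum_rw_r(1-\cos\omega r)$. For $\omega\in(2\pi/N)\mathbb Z$ with $|\omega|<2\pi$, the classical cotangent and cosecant sums read

$$
\sum_ra_re^{i\omega r}=i(\pi\operatorname{sgn}\omega-\omega),\qquad\lambda_b(\omega)=\pi|\omega|-\frac{\omega^2}2. \tag{4}
$$

The antisymmetric matrix $Ax=a*x$ thus annihilates constants, has norm at most $\pi$, and acts on the envelope as $\partial=d/ds$. The quasimomentum is

$$Q=p\cdot y,\qquad y=Ax.$$

In sums over four wave numbers we write $\Theta=\sum_i\theta_i$ and $\Psi=\prod_i\hat\psi(\theta_i)$.

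**Lemma 1.** With $\Lambda=\frac{\pi g}4(2\pi-3|\partial|)$,

$$
V_b=\frac{\pi gN}2\sum_{\Theta=0}\big(\pi-\max_i|\theta_i|\big)\Psi=\int\psi^2\Lambda\psi^2=\pi^2g\sum_{m=0}^{N/2-1}\overline{(P_m\psi)^4}. \tag{5}
$$

*Proof.* The sum over $n$ in (1) forces $\Theta\in\{0,\pm2\pi\}$. The coefficient of $gN\Psi/8$ is $\sum_rb_r\prod_i(e^{i(\pi+\theta_i)r}-1)$. By (4), this equals

$$
2\sum_i\lambda_b(\pi+\theta_i)-\sum_{i<l}\lambda_b(\theta_i+\theta_l)=4\pi^2+\frac{\Theta^2}2-\pi\sum_{i<l}|\theta_i+\theta_l|.
$$

If $\Theta=\pm2\pi$, every pair sum has the sign of $\Theta$. The last sum is then $6\pi$, and the coefficient vanishes.

If $\Theta=0$, let $|\theta_1|$ be maximal. The three sums $\theta_1+\theta_l$ have a common sign and add up to $2\theta_1$, so

$$
\sum_{i<l}|\theta_i+\theta_l|=4\max_i|\theta_i|. \tag{6}
$$

This gives the first two forms. The third follows because $\pi-\max|\theta_i|$ is $2\pi/N$ times the number of integers $m$ with $\max|j_i|\le m<N/2$. ∎

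On ring P, $V$ is therefore invariant under all shifts of the envelope, and $\dot Q=-\nabla V\cdot Ax=0$. This is the first integral of Ref. [7]. The next result ties it to the heat current.

**Theorem 1.** Let $\xi'_n=(-1)^n\psi(n+\frac12)$ and $R(\xi)=\frac{\pi^2g}2\sum_n\xi_n^4-V_b(\xi)$. For every configuration,

$$
Y[a]\cdot y=kN\sum_\theta\theta\sin\theta\,|\hat\psi(\theta)|^2+\frac14R(\xi)+\frac34R(\xi'). \tag{7}
$$

All three terms are nonnegative. More precisely, with $z_n=\xi_n|\xi_n|$,

$$
R(\xi)\ge\frac g2|Az|^2. \tag{8}
$$

*Proof.* The harmonic part of $Y$ has Fourier multiplier $ik\sin\theta$, and $A$ has multiplier $i\theta$. This gives the first term. Expanding the cube in (3) and using (4), the anharmonic part of $Y[a]\cdot y$ is

$$
\frac{gN}2\sum_{\Theta\in\{0,\pm2\pi\}}\theta_4\Big[\Theta-\pi\sum_{i<l\le3}\operatorname{sgn}(\theta_i+\theta_l)\Big]\Psi.
$$

We symmetrize the coefficient of $\Psi$ in the four indices.

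- For $\Theta=0$ the bracket is $\pi\sum_{i\le3}\operatorname{sgn}(\theta_i+\theta_4)$. By (6), the symmetrized coefficient is $\pi\max|\theta_i|$.
- For $\Theta=\pm2\pi$ the bracket is $\mp\pi$, and the symmetrized coefficient is $-\pi^2/2$.

Put $I_0=N\sum_{\Theta=0}\Psi$ and $I_1=N\sum_{|\Theta|=2\pi}\Psi$. By (5), the anharmonic part is $\frac{\pi^2g}2(I_0-\frac12I_1)-V_b$. Since $\sum\xi_n^4=I_0+I_1$, $\sum\xi_n'^4=I_0-I_1$ and $V_b(\xi')=V_b(\xi)$, Eq. (7) follows.

For real $s,t$ one has $(s-t)^2\le2\big|s|s|-t|t|\big|$, as is seen by treating equal and opposite signs separately. Hence $V_b\le\frac g2\sum_{n,r}b_r(z_{n+r}-z_n)^2$. Since $\lambda_b(\pi+\theta)=(\pi^2-\theta^2)/2$, the right side is at most $\frac g2(\pi^2|z|^2-|Az|^2)$. This is (8). ∎

Theorem 1 holds pointwise, so it can be averaged in a Gibbs measure that lacks the symmetry.

**Corollary.** On ring P, and on ring S with $|\delta-2|\le\frac14$, we have $\sigma\ge c$ and

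$$
\langle Y[a]\cdot y\rangle\ge cN. \tag{9}
$$

If $u=0$ and $\delta=2$, the right side can be replaced by $cN\log N$.

*Proof.* We use the classical Bogoliubov inequality [16]. Let $h$ be a real normalized Fourier mode of wave number $\pi+\theta$. Since $\langle(x_r-x_0)^2\rangle\le4\sigma^2$,

$$
\langle h\cdot V''h\rangle\le\Omega_\theta:=u+4k\cos^2(\theta/2)+12g\sigma^2\lambda_w(\pi+\theta).
$$

By (T1) and Cauchy-Schwarz, $\|f\|^2\ge T\langle h\cdot\nabla f\rangle^2/\Omega_\theta$.

Take $f=h\cdot\xi$ and sum over modes. This gives $\sigma^2\ge c/(1+\sigma^2)$, so $\sigma\ge c$.

Next take $f=h\cdot z$, for which $\langle h\cdot\nabla f\rangle=2\langle|\xi_0|\rangle\ge c\sigma$. Theorem 1 gives

$$
\langle Y[a]\cdot y\rangle\ge\frac g8\langle|Az|^2\rangle\ge c\sum_\theta\frac{\theta^2\sigma^2}{\Omega_\theta}.
$$

We always have $\Omega_\theta\le C\sigma^2$. If $u=0$ and $\delta=2$, then $w\le b$, so $\Omega_\theta\le C\sigma^2(\pi-|\theta|)$. The sum is then at least $cN\log N$. ∎

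## IV. Current correlations

Without pinning, the displacements grow slowly with $N$. The following estimate is proved in the Appendix.

**Lemma 2.** Let $u=0$ and $\delta=2$. On ring P,
$$\pi^2g\langle\xi_0^4\rangle=T\log N+O(\sqrt{\log N}).$$
On ring S, $\langle\xi_0^4\rangle\le C\log N$.

**Theorem 2.** Let $T,g>0$ and $k\ge0$.

(a) If $u>0$, then
$$c\le D_N(t)\le C_N(0)\le C.$$
On ring P this holds for all $t>0$. On ring S it holds for $t\le c/\varepsilon$, provided $\varepsilon:=|\delta-2|+1/N\le c$.

(b) If $u=0$ and $\delta=2$, then
$$c(\log N)^{3/2}\le D_N(t)\le C_N(0)\le C(\log N)^{3/2}.$$
On ring S this holds for $t\le cN^{1/2}(\log N)^{-1/4}$. On ring P it holds for all $t>0$, with the explicit bound

$$
D_N(t)\ge\frac{1+o(1)}{4\pi}\,g^{1/2}T^{5/2}(\log N)^{3/2}. \tag{10}
$$

*Proof.* Averaging over the momenta and using $\sum y_n=0$,

$$
\langle JQ\rangle=T\langle Y[v]\cdot y\rangle,\qquad\|Q\|^2\le\pi^2TN\sigma^2,\qquad\|J\|^2\le TN\|Y_0[v]\|^2. \tag{11}
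$$

For any odd kernel $\eta$,

$$
-\sum_r\eta_r(x_{n+r}-x_n)^3=\big[\eta*\xi^3-3\xi\,(\eta*\xi^2)+3\xi^2(\eta*\xi)\big]_n. \tag{12}
$$

Translation invariance gives $\|(A\xi^l)_0\|\le\pi\|\xi_0^l\|$. So (12) and (T3) yield $\|Y_0[a]\|\le C\sigma^3$.

*Ring P.* Here $\dot Q=0$, and (T4) gives $D_N(t)\ge\langle JQ\rangle^2/(N\|Q\|^2)$. The two-sided bounds follow from (11) and the Corollary, with $\sigma\le C$ in case (a) and $\sigma^4\le C\log N$ in case (b). Moreover $\xi'$ and $\xi$ have the same law, so (7) and (T1) give

$$
\langle JQ\rangle\ge NT\Big(\frac{\pi^2g}2\langle\xi_0^4\rangle-\frac T4\Big).
$$

With $\sigma^2\le\langle\xi_0^4\rangle^{1/2}$ and Lemma 2, this proves (10).

*Ring S, $u>0$.* Put $\eta=v-a$ and $W=V_b-V_w$, so that $\dot Q=\nabla W\cdot Ax$. The functions $\sin^{-2}s-s^{-2}$ and $s^{-1}-\cot s$ increase on $(0,\pi/2]$. Hence at $\delta=2$

$$
0\le b_r-w_r\le(\pi^2-4)/N^2,\qquad|\eta_r|\le2/N. \tag{13}
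$$

For $|\delta-2|\le\frac14$ we also have $\big||r|^{-\delta}-r^{-2}\big|\le|\delta-2|\,|r|^{-7/4}\log|r|$. Therefore $\sum|b_r-w_r|\le C\varepsilon$ and $\sum\eta_r^2\le C\varepsilon$.

Each $(\eta*\xi^l)_0$ has mean zero. So (T2), (T3) and (12) give, for any odd kernel,

$$
\|Y_0[a+\eta]-Y_0[a]\|^2\le C\sum_r\eta_r^2. \tag{14}
$$

For small $\varepsilon$ it follows that $\langle JQ\rangle\ge cN$ and $\|J\|\le C\sqrt N$.

Let $M$ be any antisymmetric matrix of bounded norm. Then $\|(Mx)_n\|\le C$ by (T2). By (T3), each component of $\nabla W$ and of $W''Mx$ has norm at most $C\varepsilon$. Thus

$$
\big\langle|\nabla(\nabla W\cdot Mx)|^2\big\rangle=\big\langle|W''Mx-M\nabla W|^2\big\rangle\le C\varepsilon^2N. \tag{15}
$$

Take $M=A$. Since $\langle\dot Q\rangle=0$, (T2) gives $\|\dot Q\|\le C\varepsilon\sqrt N$. Now (T4) proves (a).

*Ring S, $u=0$.* The potential is no longer uniformly convex, but $w_r\ge4/N^2$. For $\sum h_n=0$,

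$$
\sum_{n<m}(\xi_n-\xi_m)^2(h_n-h_m)^2=N\sum_n\xi_n^2h_n^2+|\xi|^2|h|^2+2(\xi\cdot h)^2.
$$

Hence $V''\ge12g|\xi|^2/N^2$. By (T2), every symmetric matrix $B$ satisfies

$$
\operatorname{Var}(\xi\cdot B\xi)\le TN^2\|B\|_{\rm op}^2/3g.
$$

Both $(\eta*\xi^2)_0$ and the square of $f=(\eta*\xi)_0$ are quadratic forms with $\|B\|_{\rm op}\le4/N$, by (13). The first has mean zero, so $\|(\eta*\xi^2)_0\|\le C$.

The law of $f$ is symmetric and log-concave, hence a mixture of centered uniform laws. This implies $\langle f^4\rangle\ge\frac95\langle f^2\rangle^2$. Therefore $\frac45\|f\|^4\le\operatorname{Var}(f^2)\le C$.

Insert these two bounds in (12), using $y\cdot(\eta*\xi^3)=-\xi^3\cdot A(\eta*\xi)$. With $L=\log N$ and Lemma 2, we get

$$
|\langle(Y[v]-Y[a])\cdot y\rangle|\le CN\sigma^3\le CNL^{3/4}.
$$

The Corollary then gives $\langle JQ\rangle\ge cNL$. Since $\sum|\eta_r|\le2$, Eq. (11) gives $\|J\|^2\le CNL^{3/2}$ and $\|Q\|^2\le CNL^{1/2}$.

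Finally, the field $X=Ax$ is divergence free and leaves $V+W$ invariant. By (T1), (T3) and (13),

$$
\|\dot Q\|^2=-T\langle(X\cdot\nabla)^2W\rangle\le CN\sigma^4\sum_r(b_r-w_r)\le CL.
$$

Inserting these four estimates in (T4) proves (b). ∎

At $\delta=2$ the time windows diverge with $N$. Thus in every case

$$\liminf_{t\to\infty}\ \liminf_{N\to\infty}\ D_N(t)/C_N(0)>0.$$

This excludes any decay of the normalized current correlation to zero, including the tail $t^{\alpha-1}$ associated with superdiffusion.

For the pinned model, cutting off the Green-Kubo integral at $t=cN$ gives a conductivity of order $N$. Near $\delta=2$ and for large $N$, the running conductivity reaches at least $c/|\delta-2|$.

## V. Energy relaxation

In this section and the next, $u>0$, $\delta=2$, and the ring is either S or P. Let $q>0$ be a multiple of $2\pi/N$, and put

$$\chi_n=\cos qn,\qquad E=\sum_n\chi_ne_n,\qquad S(q,t)=\langle E(t)E(0)\rangle/N.$$

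Up to normalization, $S$ is the Fourier transform of the energy correlation function. It describes the relaxation of a weak sinusoidal temperature profile under the Hamiltonian dynamics.

**Theorem 3.** For $q\le c$ and $0\le qt\le c$,

$$
c(qt)^2\le1-\frac{S(q,t)}{S(q,0)}\le C(qt)^2.
$$

A fixed fraction of the modulation thus disappears in a time of order $1/q$. Consequently the energy correlation function cannot collapse on a spatial scale $t^\gamma$ with $\gamma<1$.

The proof uses a slowly modulated charge, as in the method of hydrodynamic projections [17]. Because $Q$ is nonlocal, the required estimates have to be proved directly.

Let $\phi(s)=-\sin qs$, $\mathcal G=\frac12(\phi\partial+\partial\phi)$ and $P=P_{N/2-1}$. Let $M$ be the matrix that annihilates constants and acts on the envelope as $P\mathcal G$. It is antisymmetric, with norm at most $\pi+q/2$. Put $Q_q=p\cdot Mx$.

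**Lemma 3.** For $q\le c$,

$$
\|Q_q\|\le C\sqrt N,\qquad\|\dot Q_q\|+\|\dot E\|\le Cq\sqrt N,\qquad\langle\dot EQ_q\rangle\ge cqN.
$$

*Proof.* The first bound follows from $\sigma\le C$.

*The time derivative.* We have $\dot Q_q=-\nabla V\cdot Mx$. The on-site term contributes $u\,x\cdot Mx=0$. The harmonic bonds contribute $\frac12\int\psi[K,P\mathcal G]\psi$ to $\nabla V\cdot Mx$, where $K$ has multiplier $4k\cos^2(\theta/2)$. Since $\mathcal G$ shifts wave numbers by $\pm q$, this commutator has norm at most $Cq$.

For $V_b$, note that by (6) the first two forms in (5) agree for all trigonometric polynomials, including those with $|\theta|\ge\pi$. Split the variation as $P\mathcal G\psi=\mathcal G\psi-(1-P)\mathcal G\psi$.

Along $\mathcal G\psi$, the variation of $\psi^2$ is $\partial(\phi\psi^2)$. The second form in (5) therefore varies by

$$\int\psi^2[\Lambda\partial,\phi]\psi^2.$$

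The multiplier of $\Lambda\partial$ is Lipschitz on bounded intervals, and $\psi^2$ has wave numbers in $[-2\pi,2\pi]$. On such functions the commutator has norm at most $Cq$.

The function $(1-P)\mathcal G\psi$ has wave numbers $\pi\le|\theta|<\pi+q$, which attain the maximum in the first form of (5). The variation along it is therefore

$$2\pi g\int\psi^3(\pi-|\partial|)(1-P)\mathcal G\psi,$$

and $\big|\pi-|\theta|\big|\le q$ on these wave numbers. Altogether,

$$
\dot Q_q=\int\big(\psi B_0\psi+\psi^2B_1\psi^2+\psi^3B_2\psi\big)+\nabla W\cdot Mx,
$$

where the $B_i$ are deterministic operators on $L^2$ of norm at most $Cq$, and $W=0$ on ring P.

The gradient of the integral is the projection of a finite sum of terms $\psi^lB\psi^m$, with $l+m\le3$ and $B$ one of the $B_i$ or their adjoints. Distinct amplitudes $\hat\psi(\theta)$ are uncorrelated by translation invariance, so $\|\psi(s)\|=\sigma$ for all $s$. By (T3),

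$$
\Big\langle\int(\psi^lB\psi^m)^2\Big\rangle\le C\Big\langle\int(B\psi^m)^2\Big\rangle\le Cq^2N.
$$

The term with $W$ is covered by (15), since $\varepsilon=1/N\le q$. Now (T2) gives $\|\dot Q_q\|\le Cq\sqrt N$.

*The overlap.* Equation (2) gives $\dot E=q\sum_np_n[\phi(n)Y_n^{\rm s}+\chi_nY_n^{\rm c}]$, where

$$
Y_n^{\rm s}=-\frac1{2q}\sum_r\sin(qr)F_{n,r},\qquad Y_n^{\rm c}=\frac1{2q}\sum_r(1-\cos qr)F_{n,r}.
$$

Since $\lambda_w(q)\le\pi q$, we have $\|Y_0^{\rm c}\|\le C$. By (13) and Taylor's formula,

$$|w_r\sin(qr)/q-a_r|\le C\min(q,1/|r|).$$

So (14) gives $\|Y_0^{\rm s}-Y_0[a]\|\le C\sqrt q$, the harmonic terms differing only by $O(q^2)$. In particular $\|\dot E\|\le Cq\sqrt N$.

Next,

$$
(Mx)_n-\phi(n)y_n=\tfrac12\phi'(n)\xi_n-(-1)^n[(1-P)\mathcal G\psi](n).
$$

The last term combines at most $qN/\pi$ uncorrelated amplitudes with bounded coefficients, each of variance at most $T/(uN)$. Hence the right side has norm at most $C\sqrt q$. Using $\sum\phi(n)^2=N/2$ and $\sum\phi(n)\chi_n=0$, we obtain

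$$
\langle\dot EQ_q\rangle=\tfrac12Tq\,\langle Y[a]\cdot y\rangle+O(Nq^{3/2}).
$$

Equation (9) completes the proof. ∎

*Proof of Theorem 3.* By stationarity, $S(q,0)-S(q,t)=\|E(t)-E(0)\|^2/2N$. Also $S(q,0)\asymp1$: the kinetic energy contributes $T^2/4$, and the potential energy contributes at most $C$ by (T2). The upper bound follows from $\|E(t)-E(0)\|\le t\|\dot E\|$. The lower bound is (T4) applied to $\dot E$ and $Q_q$. ∎

## VI. Steady-state conduction

We now couple each site $n$ to a Langevin bath with friction $\zeta$ and temperature $T_n=T+\chi_n\Delta T$. In the steady state this bath supplies the power $\Phi_n=\zeta(T_n-\langle p_n^2\rangle_{\Delta T})$. The linear-response conductance is

$$G=\lim_{\Delta T\to0}\frac1{\Delta T}\sum_n\chi_n\Phi_n.$$

**Theorem 4.** For $q\le c$ and all $\zeta>0$,

$$
c\,\zeta N\frac{q^2}{q^2+\zeta^2}\le G\le\frac{\zeta N}2.
$$

*Proof.* At $\Delta T=0$ the generator is $\mathcal L=\mathcal A+\zeta\mathcal S$. Here $\mathcal A$ is the antisymmetric Liouville operator, and $\mathcal S=\sum_n(T\partial_{p_n}^2-p_n\partial_{p_n})$ is symmetric. Put $\mathcal E(f,h)=-\langle f\mathcal Sh\rangle$ and $\mathcal L_x=T\Delta_x-\nabla V\cdot\nabla$.

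Our $V$ is a uniformly convex polynomial with $x\cdot\nabla V\ge2V$. At fixed $N$ we may therefore use two standard facts [18]. First, the steady state is unique, and its moments are bounded uniformly for small $\Delta T$. Averages of smooth functions of polynomial growth are then continuous at $\Delta T=0$. Second, the Poisson equations for $\mathcal L$ and $\mathcal L_x$ with a centered polynomial source have smooth solutions whose derivatives grow at most polynomially.

*Response formula.* We first derive a Green-Kubo formula for the open system, of the type in Ref. [19]. Let $-\mathcal Lh=\dot E$, where $\dot E=\mathcal AE$. Stationarity, applied to $E$ and then to $h$, gives

$$
\sum_n\chi_n\Phi_n=-\langle\dot E\rangle_{\Delta T}=-\zeta\Delta T\Big\langle\sum_n\chi_n\partial_{p_n}^2h\Big\rangle_{\Delta T}.
$$

Let $\Delta T\to0$ and integrate by parts in $p$. This yields $T^2G=-\zeta\mathcal E(h,E)$. Since $\langle E\mathcal Lh\rangle=-\langle E\dot E\rangle=0$, we obtain

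$$
T^2G=-\zeta\mathcal E(h,E)=\langle h\dot E\rangle=\zeta\mathcal E(h,h). \tag{16}
$$

The upper bound follows from Cauchy-Schwarz and $\mathcal E(E,E)=NT^2/2$.

*Lower bound.* We use a test function, as in variational estimates for noisy chains [20]. Let $\mathcal L_x\varphi=-\dot Q_q$ and $f=Q_q+p\cdot\nabla\varphi$. Then

$$
\mathcal Af=p\cdot\varphi''p-T\operatorname{tr}\varphi'',\qquad\mathcal Sf=-f,\qquad\mathcal S\mathcal Af=-2\mathcal Af.
$$

Integration by parts gives Bochner's identity

$$
\|\dot Q_q\|^2=T^2\langle\operatorname{tr}[(\varphi'')^2]\rangle+T\langle\nabla\varphi\cdot V''\nabla\varphi\rangle\ge\tfrac12\|\mathcal Af\|^2+u\|p\cdot\nabla\varphi\|^2.
$$

By Lemma 3, for small $q$,

$$\|f\|^2\le CN,\qquad\|\mathcal Af\|^2\le Cq^2N,\qquad\langle\dot Ef\rangle\ge cqN.$$

On the other hand, $\langle\dot Ef\rangle=-\langle f\mathcal Lh\rangle=\mathcal E(h,\zeta f+\frac12\mathcal Af)$. Cauchy-Schwarz and (16) give

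$$
cq^2N^2\le\frac{T^2G}\zeta\Big(\zeta^2\|f\|^2+\tfrac12\|\mathcal Af\|^2\Big)\le\frac{CGN}\zeta(\zeta^2+q^2).\qquad∎
$$

Take $q=2\pi/N$, so that the ring has one hot half and one cold half. Take $\zeta=\zeta_0/N$, so that the total friction is fixed, as it is for baths at two ends. Theorem 4 then gives $G\asymp1$.

By translation and reflection symmetry, $\Phi_n=(2G/N)\chi_n\Delta T$ to first order. The current $j$ from the hot half to the cold half is therefore of order $\Delta T$, and

$$\kappa=\frac{jN}{2\Delta T}\asymp N.$$

For comparison, the heat equation with a conductivity $N^\alpha$, $\alpha\le1$, and the same baths gives $G\asymp N^{\alpha-1}$. The arrangement thus distinguishes $\alpha=1$ from every smaller exponent.

## VII. Summary and final remarks

At $\delta=2$, the LR-FPUT model and its purely quartic and harmonically pinned variants carry a persistent heat current in the thermodynamic limit. Without pinning, its weight is of exact order $(\log N)^{3/2}$. With harmonic pinning, the current correlation, the energy correlation and the steady state all show ballistic scaling. The crossover to diffusion left open in Ref. [5] therefore does not occur in any of these three quantities on the ring.

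The proofs use neither integrability nor breathers. The shift symmetry that lets breathers move freely [7] also protects the heat current, through Eq. (7). Quartic pinning breaks this symmetry because it contains the umklapp sum $I_1$. A cubic bond term breaks it because a unit shift of the envelope reverses its sign. These are the two added terms that destroyed ballistic behavior in Ref. [5], although we do not prove that they do so.

Two questions remain open. Theorem 4 concerns distributed baths in linear response, and does not cover an open chain thermostatted only at its ends. Also, Theorems 3 and 4 use $u>0$ to control long-wavelength fluctuations. For $u=0$ we have shown that the current correlation does not decay, but we have not determined the steady-state exponent measured in Ref. [4], which involves a spatially varying current.

## Appendix: Proof of Lemma 2

We compute the free-energy cost of enlarging the ring twice, once by adding particles and once by adding Fourier modes. Throughout, $u=0$ and $g$ is held fixed.

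For two potentials $U_0,U_1$ on the same space, Jensen's inequality gives the Gibbs-Bogoliubov bounds

$$
\langle U_1-U_0\rangle_1\le T\log\frac{\int e^{-U_0/T}}{\int e^{-U_1/T}}\le\langle U_1-U_0\rangle_0. \tag{A1}
$$

Let $V^{(N)}$ be the potential of ring P, now for $N$ of either parity. Let $Z_N$ be its configuration integral with $x_N=0$. By (T1),

$$
g\sum_{r=1}^{N-1}b_r^{(N)}\langle(x_r-x_0)^4\rangle\le2T. \tag{A2}
$$

Since $b_1\ge1$, nearest-neighbor differences have bounded fourth moments.

*Adding a particle.* Take $U_0=V^{(N)}+(x_{N+1}-x_N)^2$ and $U_1=V^{(N+1)}$. Comparing the sums over images term by term gives, for $1\le r<N$,

$$
1\le\frac{b_r^{(N)}}{b_r^{(N+1)}}\le\Big(1+\frac1{N-r}\Big)^2\le1+\frac3{N-r}. \tag{A3}
$$

All the old couplings decrease, so $U_1-U_0$ is at most the energy of the bonds of the new particle. Its coupling to a site $n<N$ is $b_n^{(N+1)}\le b_n^{(N)}$, and $b_n^{(N)}$ is the old coupling between $n$ and $N$. Also

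$$(x_{N+1}-x_n)^4\le8(x_{N+1}-x_N)^4+8(x_N-x_n)^4.$$

Hence (A2) gives $\langle U_1-U_0\rangle_0\le C$.

Conversely, exactly $N-r$ old pairs have index difference $r$. By (A3), the mean loss of quartic energy under $U_1$ is at most $\frac{3g}4\sum_rb_r^{(N+1)}\langle(x_r-x_0)^4\rangle_1\le C$. The two quadratic terms that are removed also have bounded mean. So $\langle U_1-U_0\rangle_1\ge-C$, and (A1) gives

$$|\log(Z_{N+1}/Z_N)|\le C.$$

*Changing coordinates.* For even $N$ write $\hat\psi_j=\hat\psi(2\pi j/N)$. Let $\hat Z_N$ be the configuration integral with respect to $d\hat\psi_0\prod_{j\ge1}d^2\hat\psi_j$. We have $|\xi|^2=N(\hat\psi_0^2+2\sum_{j\ge1}|\hat\psi_j|^2)$, and the projection of $\{x_N=0\}$ onto $\{\sum\xi_n=0\}$ has Jacobian $N^{-1/2}$. Hence $\hat Z_N=2(2N)^{-N/2}Z_N$, and

$$
\log(\hat Z_N/\hat Z_{N+2})=\log N+O(1). \tag{A4}
$$

*Adding a mode.* Identify the amplitudes with the same index $j$ on the rings of sizes $N$ and $N+2$. Take $U_0=V^{(N)}+|\hat\psi_{N/2}|^2$ and $U_1=V^{(N+2)}$. Let $\psi_+$ be the envelope on the larger ring.

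In these coordinates the terms of the last form in (5) do not depend on $N$. Enlarging the ring only adds the term $\pi^2g\overline{\psi_+^4}$. The harmonic energy is $2k\sum_jN\cos^2(\pi j/N)|\hat\psi_j|^2$, whose coefficients change by $O(1)$. Therefore

$$
U_1-U_0=\pi^2g\,\overline{\psi_+^4}+O\big(\overline{\psi_+^2}\big). \tag{A5}
$$

Put $m_N=\langle\overline{\psi^4}\rangle$, which equals $\langle\xi_0^4\rangle$ by the shift symmetry. Under $U_0$ the new amplitude is an independent centered Gaussian, so $\langle\overline{\psi_+^4}\rangle_0\le m_N+C(1+\sqrt{m_N})$. Equations (A1), (A4) and (A5) now give

$$
\pi^2g\,m_{N+2}-C(1+\sqrt{m_{N+2}})\le T\log N\le\pi^2g\,m_N+C(1+\sqrt{m_N}).
$$

This proves the statement for ring P.

*Ring S.* The proof of Theorem 1 shows that $\sum\xi_n^4\le2I_0=2N\overline{\psi^4}$. Hence

$$\sum_{n<m}(\xi_n-\xi_m)^4=N\sum_n\xi_n^4+3|\xi|^4\le5N^2\overline{\psi^4}.$$

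By (13) and $\pi^2<10$,

$$
0\le W\le\tfrac54(\pi^2-4)g\,\overline{\psi^4}\le\tfrac34\pi^2g\,\overline{\psi^4}.
$$

Keep the same $U_0$, and let $U_1$ be the potential of ring S of size $N+2$. Its partition function is at least $\hat Z_{N+2}$, and

$$U_1-U_0\ge\tfrac14\pi^2g\,\overline{\psi_+^4}-C\overline{\psi_+^2}.$$

The left inequality in (A1) then gives $\langle\overline{\psi_+^4}\rangle_1\le C\log N$. Since $\langle\xi_0^4\rangle\le2\langle\overline{\psi^4}\rangle$, the lemma follows. ∎
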